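\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bld}{D_{BL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Perfect freezing from a change of variables]{Gaussian beta ensembles: the perfect freezing transition from a single change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60K35, 82B26.}
\keywords{Gaussian ensemble, perfect freezing, equidistribution, discrepancy, local law.}

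\begin{document}

\begin{abstract}
A theorem of Ameur, Marceca and Romero states that Gaussian $\beta$-ensembles at inverse temperatures $\beta_n$ are almost surely equidistributed on the microscopic scale if and only if $\beta_n\gtrsim\log n$. We give a short, self-contained proof. Both directions, in the bulk and at the edge, come from computing how the probability density changes under the map $x\mapsto x+\re\frac{c}{z-x}$.

The argument also gives a logarithmic discrepancy bound, valid for all intervals at once. Two statements about the edge in the original necessity theorem turn out to fail for irregular sequences $\beta_n$. We prove them under a summability condition which is sharp, and show that the characterization itself holds for every positive sequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and preliminary discussion}
The Gaussian $\beta$-ensemble is the random configuration $\{x_j\}_1^n\subset\R$ whose law $\P_n^\beta$ has density
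\begin{equation}\label{eqprob}
p_n^\beta(x_1,\dots,x_n)=\frac1{Z_{\beta,n}}\prod_{j<k}|x_j-x_k|^\beta\, e^{-\frac{\beta n}4\sum_j x_j^2},\qquad\beta>0.
\end{equation}
For large $n$ the particles fill the interval $[-2,2]$ according to the semicircle density
\[\sigma(x)=\tfrac1{2\pi}\sqrt{(4-x^2)_+}.\]
Neighbours are about $n^{-1}$ apart in the bulk and $n^{-2/3}$ apart at the edge. On these microscopic scales the configuration keeps fluctuating as long as $\beta$ is fixed.

Ameur, Marceca and Romero \cite{AMR} asked how fast $\beta=\beta_n$ must grow in order to suppress large fluctuations almost surely. Their answer is the \emph{perfect freezing regime} $\beta_n\gtrsim\log n$, which had appeared earlier for the planar Coulomb gas \cite{Am,AmRom}. Our aim is to derive this answer directly from \eqref{eqprob}. The only fact we borrow from random matrix theory is the quadratic equation for the Stieltjes transform of $\sigma$.

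\subsection{Equidistribution and the perfect freezing regime}
Given positive numbers $\beta_n$, we draw a \emph{family} of configurations, one for each $n$, from the product measure $\prod_n\P_n^{\beta_n}$. Almost sure statements refer to this measure. Let $\#[I]$ be the number of points of the $n$-th configuration in $I$, and let $B(x,r)=(x-r,x+r)$. The following notions are those of \cite{AMR}.

\begin{definition}
The upper \emph{Beurling-Landau density} of a family is
\begin{align*}
\bld^+(x)&=\limsup_{L\to\infty}\limsup_{n\to\infty}\frac{\#[B(x,L/n)]}{2L}&&(-2<x<2),\\
\bld^+(x)&=\limsup_{L\to\infty}\limsup_{n\to\infty}\frac{\#[B(x,(L/n)^{2/3})]}{L}&&(x=\pm2).
\end{align*}
The lower density $\bld^-$ is defined with lower limits, and $\bld$ is the common value when the two agree. The family is \emph{equidistributed} if it has these three properties:
\begin{enumerate}[label=(\roman*)]
\item\label{bulk} (Bulk) $\bld(x)=\sigma(x)$ for all $x\in(-2,2)$, and
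\[\lim_{L\to\infty}\sup_{\delta>0}\limsup_{n\to\infty}\sup_{|x|\le2-\delta}\Big|\frac{\#[B(x,L/n)]}{2L}-\sigma(x)\Big|=0.\]
\item\label{boun} (Boundary) $\bld(\pm2)=\frac2{3\pi}$.
\item\label{exte} (Exterior) For some $M$, we have $\max_j|x_j|\le2+Mn^{-2/3}$ for all large $n$.
\end{enumerate}
\end{definition}

The next two theorems make up the characterization of \cite[Theorems 1.5 and 1.6]{AMR}.

\begin{theorem}[Sufficiency for equidistribution]\label{suf}
Suppose that $\beta_n\ge c_0\log n$ for all large $n$, where $c_0>0$. Then almost every family is equidistributed, with $M$ depending only on $c_0$. Moreover, there is $D=D(c_0)$ such that almost surely, for all large $n$,
\begin{equation}\label{eqdisc}
\big|\#[I]-n\sigma(I)\big|\le D\log(2+n\sigma(I))\qquad\text{for every interval }I\subseteq\R.
\end{equation}
\end{theorem}

For the windows in the definition of $\bld$, the right side of \eqref{eqdisc} is of order $\log L$. The corresponding bounds in \cite{AMR} are $\log^2L$ in the bulk and $L^{4/5}\log^{1/5}L$ at the edge.

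\begin{theorem}[Necessity for equidistribution]\label{nec}
Suppose that
\begin{equation}\label{eqlid}
\liminf_{n\to\infty}\frac{\beta_n}{\log n}=0.
\end{equation}
Then almost surely the identity $\bld(x)=\sigma(x)$ fails at some $x\in(-2,2)$. Thus almost sure equidistribution forces $\beta_n\gtrsim\log n$.
\end{theorem}

The necessity theorem of \cite{AMR} also describes the failure of equidistribution at prescribed places. We prove this in the following form.

\begin{theorem}[Failure at prescribed places]\label{nec2}
Suppose that $\inf_n\beta_n>0$ and
\begin{equation}\label{eqdiv}
\sum_ne^{-A\beta_n}=\infty\qquad\text{for every }A>0.
\end{equation}
\begin{enumerate}[label=(\Roman*)]
\item\label{ZW} (Bulk) For each $x\in(-2,2)$, almost surely for all $L>0$,
\[\limsup_{n\to\infty}\#[B(x,L/n)]=\infty,\qquad\liminf_{n\to\infty}\#[B(x,L/n)]=0.\]
In particular, $\bld^+(x)=\infty$ and $\bld^-(x)=0$.
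\item\label{ZE} (Boundary) Almost surely $\liminf_{n\to\infty}\#[B(\pm2,(L/n)^{2/3})]=0$ for all $L>0$. In particular, $\bld^-(\pm2)=0$.
\item\label{ZZ} (Exterior) Almost surely, for all $L>0$, we have $\max_j|x_j|>2+Ln^{-2/3}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remfix}
In \cite[Theorem 1.6]{AMR}, part \ref{ZW} is stated for constant $\beta_n$, which is a special case of \eqref{eqdiv}. Parts \ref{ZE} and \ref{ZZ} are stated there under \eqref{eqlid} alone, and in that generality they are false. A counterexample is
\begin{equation}\label{eqex}
\beta_n=k\ \text{ if }n=2^{k^2}\ (k\ge1),\qquad\beta_n=n\ \text{ otherwise}.
\end{equation}
In fact, Remark \ref{remsharp} shows that \eqref{eqdiv} is necessary for each of \ref{ZW}--\ref{ZZ} when $\inf_n\beta_n>0$.

The step at fault is the passage from \eqref{eqlid} to \eqref{eqdiv} in the proof of \cite[Lemma 2.1]{AMR}. It is valid if $\beta_n=o(\log n)$. It is also valid if $\beta_n$ is nondecreasing, since then $ne^{-A\beta_n}\le\sum_ke^{-A\beta_k}$. The same proof needs a lower bound on $\beta_n$ too, because it uses estimates that \cite{LeRi} establishes for $\beta\ge1$. We do not treat $\inf_n\beta_n=0$ in Theorem \ref{nec2}. Theorem \ref{nec} has no such restriction.
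\end{remark}

\subsection{Key auxiliary results and definitions}
For $z=y+i\eta$ with $\eta>0$, put
\[\omega(x)=\frac{\eta}{|z-x|}\le1,\qquad X(z)=n\eta^2+\sum_{j=1}^n\omega(x_j)^2.\]
The variable $X$ is a smoothed count of the particles near $y$, and
\begin{equation}\label{eqcount}
\#[B(y,R\eta)]\le(1+R^2)X(z).
\end{equation}
We measure random variables in the norm
\[\|Y\|=(\E_n^\beta|Y|^{q})^{1/q},\qquad q=\beta+4.\]
By Chebyshev's inequality, $|Y|>\lambda\|Y\|$ has probability at most $\lambda^{-q}$. In the perfect freezing regime, a large constant $\lambda$ makes this smaller than any given negative power of $n$.

\begin{theorem}[Discrepancy and localization]\label{upper}
For each $\beta_0>0$ there is $C=C(\beta_0)$ such that the following hold for all $\beta\ge\beta_0$ and $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item\label{ua} $\|\#[I]-n\sigma(I)\|\le C\log(2+n\sigma(I))$ for every interval $I\subseteq[-2,2]$.
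\item\label{ub} $\P_n^\beta(\max_j|x_j|\ge2+Mn^{-2/3})\le(C/M)^{1+\beta/2}$ for every $M\in\N$.
\item\label{uc} $\|X(z)\|\le C$ if $z=y+i/n$ with $|y|\le2$, or if $z=\pm2+in^{-2/3}$.
\end{enumerate}
\end{theorem}

Everything rests on the maps
\begin{equation}\label{eqT}
T(x)=T_{z,u}(x)=x+\re\frac{u\eta^2}{z-x},\qquad u\in\mathbb{C},\quad|u|\le\tfrac12.
\end{equation}
Since $\frac12\le T'\le\frac32$, they are increasing diffeomorphisms of $\R$. They act on configurations by moving every particle. We write $T^m$ for the $m$-th iterate.

\begin{theorem}[Cost of a deformation]\label{lower}
For $K>0$ and $m\in\N$ there is $A=A(K,m)$ with the following property. Let $\beta>0$, $n$ and $z$ be arbitrary, and let $|u|=\frac12$. If $\P_n^\beta(\cE)\ge\frac12$ and $X(z)\le K$ on the event $\cE$, then
\[\P_n^\beta(T_{z,u}^m\cE)\ge e^{-A(\beta+1)}.\]
\end{theorem}

\subsection{Comments}
The proof of sufficiency in \cite{AMR} passes through separation, sampling and interpolation theorems for weighted polynomials. It uses Bernstein and restricted range inequalities, asymptotics of Hermite functions, and spectral estimates for the sine and Airy operators. Those intermediate theorems are of independent interest; we neither use nor reprove them. The exterior estimate and the necessity part are derived there from the tail bounds of Ledoux and Rider \cite{LeRi} and from results on the $\mathrm{Sine}_\beta$ process \cite{VaVi,HoVa}. Theorem \ref{upper}\,\ref{ub} and Theorem \ref{lower} supply weak forms of these results, which are enough here. From \cite{AMR} we keep the use of moments of order about $\beta$ and of the two Borel-Cantelli lemmas.

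The work closest to our method is the optimal local law of Bourgade, Mody and Pain \cite{BMP}. For fixed $\beta$, their results contain our local law \eqref{eqlocal}, with better tails. The plan of estimating the defect in the quadratic equation, selecting the correct root, and deducing localization is also found there. Local laws with explicit dependence on $\beta$ appear in \cite[Section 5]{BSZ} and, for $\beta\le1$, in \cite{DLP}; see also \cite{BH}. These papers work with the hierarchy of loop equations. We use one finite change of variables instead. Its second order error can be absorbed, so that no recursion on moments is needed. The same formula also yields lower bounds for probabilities.

Changes of variables are a familiar tool for $\beta$-ensembles \cite{Jo,Sh,BeLeSe}. The pairing of two opposite deformations in the proof of Theorem \ref{lower} is borrowed from arguments of Mermin-Wagner type, such as \cite{Pf}. The passage from the Stieltjes transform to counting is Pleijel's \cite{Pl}, and was used for random matrices in \cite{ErSc}. We prove the version that we need.

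\subsection{Organization}
Section \ref{seceq} deduces Theorems \ref{suf}--\ref{nec2} from Theorems \ref{upper} and \ref{lower}. Section \ref{secchange} carries out the change of variables and proves Theorem \ref{lower} and the local law. Section \ref{secdis} proves Theorem \ref{upper}.

\subsection{Notation}
We write $\sigma(I)=\int_I\sigma$. When $n$ is understood, we abbreviate $\beta_n$, $\P_n^\beta$ and $\E_n^\beta$ to $\beta$, $\P$ and $\E$. In Section \ref{seceq}, $C$ is the constant of Theorem \ref{upper}. Afterwards it denotes constants that depend only on $\beta_0$.

\section{Equidistribution}\label{seceq}

Throughout this section we take Theorems \ref{upper} and \ref{lower} for granted.

\begin{proof}[Proof of Theorem \ref{suf}]
Take $\beta_0=1$ and $\lambda=e^{4/c_0}$, so that $\lambda^{-\beta}\le n^{-4}$ for large $n$. Fix an integer $M\ge C\lambda^2$. Let $-2=\gamma_0<\dots<\gamma_n=2$ divide $[-2,2]$ into pieces of $\sigma$-measure $1/n$. By Theorem \ref{upper}, each of the at most $n^2+3$ inequalities
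\begin{gather*}
\big|\#[[\gamma_k,\gamma_l]]-(l-k)\big|\le\lambda C\log(2+l-k)\qquad(k<l),\\
\max_j|x_j|<2+Mn^{-2/3},\qquad X(\pm2+in^{-2/3})\le\lambda C
\end{gather*}
fails with probability at most $n^{-4}$. So almost surely all of them hold for large $n$. This already gives \ref{exte}.

Any interval $I\subseteq[-2,2]$ lies between two intervals of the form $[\gamma_k,\gamma_l]$, the smaller one possibly empty, whose $n\sigma$-measures are within $2$ of $n\sigma(I)$. By \eqref{eqcount}, at most $2(1+M^2)\lambda C$ particles lie outside $[-2,2]$. Together these facts give \eqref{eqdisc}.

Finally, as $n\to\infty$,
\[n\sigma(B(x,L/n))\to2L\sigma(x)\ \text{ uniformly in }x,\qquad n\sigma(B(\pm2,(L/n)^{2/3}))\to\tfrac2{3\pi}L.\]
Inserting this in \eqref{eqdisc} and letting $L\to\infty$, we obtain \ref{bulk} and \ref{boun}.
\end{proof}

For necessity we look at $T_{z,u}$ in the coordinate $s=(x-y)/\eta$, where it becomes
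\[s\mapsto s+\frac{\im u-s\re u}{1+s^2}.\]
This map does not depend on $z$ or $n$. For $u=\frac12$, every orbit tends to $0$. For $u=-\frac12$, the orbit of $s\neq0$ tends to $\operatorname{sign}(s)\cdot\infty$. For $u=\pm\frac i2$, every orbit tends to $\pm\infty$. We call these maps the \emph{contraction}, the \emph{expansion} and the right and left \emph{shifts}. They are increasing, so the image of an interval is determined by the orbits of its endpoints.

\begin{proof}[Proof of Theorem \ref{nec}]
Given $n$ and $L\in\N$, put $\eta=L/n$. Call a point $y$ \emph{bad} if $\#[B(y,\eta)]$ is either $0$ or greater than $2L$. Fix $L$ and a compact interval $I\subset(-2,2)$ of positive length, and let $\cE_n$ be the event that $I$ has no bad point.

\smallskip
\textit{Step 1. (Counting disjoint events).} Suppose that $n$ is large and $\P(\cE_n)\ge\frac12$. We shall show that
\begin{equation}\label{eqclaim}
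cn\le e^{A(\beta_n+1)},
\end{equation}
with $c,A>0$ depending only on $L$ and $I$.

Let $y$ belong to the middle half $I'$ of $I$. On $\cE_n$, each subinterval of $I$ of length at most $\eta$ holds at most $2L$ particles. Hence
\[X(y+i\eta)\le4L\sum_{k\ge0}\frac1{1+k^2}+n\eta^2\Big(1+\frac{16}{|I|^2}\Big)\le K,\qquad K=K(L,I).\]
Let $T_y$ be the contraction at $y+i\eta$. Choose $m=m(L)$ so that $T_y^m$ maps $B(y,(6L+1)\eta)$ into $B(y,\eta)$. The former interval contains $6L+1$ disjoint intervals of radius $\eta$, all occupied on $\cE_n$. So
\[\#[B(y,\eta)]>6L\qquad\text{on }T_y^m\cE_n.\]
In the coordinate $s$, the displacement caused by $T_y^m$ tends to $0$ as $|s|\to\infty$. Thus there is $R=R(L)$ such that $B(y',\eta)\subseteq T_y^mB(y',2\eta)$ whenever $|y'-y|\ge R\eta$. Three intervals of radius $\eta$ cover $B(y',2\eta)$, and so for such $y'\in I'$,
\[\#[B(y',\eta)]\le6L\qquad\text{on }T_y^m\cE_n.\]
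Therefore the events $T_y^m\cE_n$ are pairwise disjoint as $y$ runs through an $R\eta$-separated subset of $I'$. There is such a subset with at least $|I|n/(2RL)$ points. By Theorem \ref{lower}, each of the events has probability at least $e^{-A(\beta_n+1)}$. This proves \eqref{eqclaim}.

\smallskip
\textit{Step 2. (Conclusion).} By \eqref{eqlid} and \eqref{eqclaim}, $\P(\cE_n)<\frac12$ for infinitely many $n$. By the second Borel-Cantelli lemma, almost surely $\cE_n$ fails infinitely often, simultaneously for all $L\in\N$ and all $I$ with rational endpoints. Then, for all $L,N\in\N$, the open set
\[\bigcup_{n\ge N}\ \bigcup_{y\text{ bad}}B\big(y,\tfrac L{2n}\big)\]
is dense in $(-2,2)$. By Baire's theorem some $x\in(-2,2)$ lies in all these sets. For each $L\in\N$ there are then infinitely many $n$ with
\[\#[B(x,\tfrac{L}{2n})]=0\qquad\text{or}\qquad\#[B(x,\tfrac{2L}n)]>2L.\]
Hence $\bld^-(x)=0$ or $\bld^+(x)\ge\frac12$, whereas $0<\sigma(x)\le\frac1\pi$.
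\end{proof}

\begin{proof}[Proof of Theorem \ref{nec2}]
Take $\beta_0=\inf_n\beta_n$, and fix $x\in(-2,2)$, $L>0$ and $k\in\N$. We shall show that each of the events
\begin{alignat*}{2}
&(1)\ \ \#[B(x,L/n)]\ge k,&\qquad&(2)\ \ \#[B(x,L/n)]=0,\\
&(3)\ \ \max_jx_j<2-Ln^{-2/3},&&(4)\ \ \max_jx_j>2+Ln^{-2/3}
\end{alignat*}
has probability at least $e^{-A(\beta_n+1)}$ for large $n$, with $A$ independent of $n$. By \eqref{eqdiv} and the second Borel-Cantelli lemma, each then occurs infinitely often, almost surely for all $k$ and all rational $L$. The theorem follows by monotonicity in $L$ and the symmetry $x_j\mapsto-x_j$.

In each case we name a point $z$ as in Theorem \ref{upper}\,\ref{uc}, an event $\cF$ of probability at least $\frac34$, and a map $T=T_{z,u}$. They are chosen so that $T^m\cF$ is contained in the desired event for some $m$ independent of $n$. Theorem \ref{lower} then applies to $\cE=\cF\cap\{X(z)\le4C\}$, which has probability at least $\frac12$.

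(1) By Theorem \ref{upper}\,\ref{ua}, there is $R$ such that $\cF=\{\#[B(x,R/n)]\ge k\}$ has probability at least $\frac34$ for large $n$. Use the contraction at $x+i/n$.

(2) By \eqref{eqcount}, $\E\#[B(x,1/n)]\le2C$. Split $B(x,1/n)$ into $N=\lceil8C\rceil$ equal parts. One of them, say $B(y,\frac1{Nn})$, is empty with probability at least $\frac34$. Let $\cF$ be this event, and iterate the expansion at $y+i/n$ until the empty interval covers $B(y,\frac{L+1}n)$.

(3) Take $\cF=\{\max_jx_j<2+Mn^{-2/3}\}$ with an integer $M\ge4C$, as Theorem \ref{upper}\,\ref{ub} allows. Use the left shift at $2+in^{-2/3}$.

(4) Since $n\sigma([2-Rn^{-2/3},2])\to\frac2{3\pi}R^{3/2}$, Theorem \ref{upper}\,\ref{ua} allows us to take $\cF=\{\max_jx_j\ge2-Rn^{-2/3}\}$ with $R$ large. Use the right shift at $2+in^{-2/3}$.
\end{proof}

\begin{remark}\label{remsharp}
Suppose that $\inf_n\beta_n>0$ and $\sum_ne^{-A\beta_n}<\infty$ for some $A>0$. This is the case for the sequence \eqref{eqex}, which nevertheless satisfies \eqref{eqlid}. Theorem \ref{upper}\,\ref{ub} with $M\ge Ce^{2A}$ shows that \ref{exte} holds almost surely, so \ref{ZZ} fails. By Theorem \ref{upper}\,\ref{ua}, any fixed sequence of intervals $I_n\subseteq[-2,2]$ almost surely satisfies
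\[\big|\#[I_n]-n\sigma(I_n)\big|\le e^AC\log(2+n\sigma(I_n))\qquad\text{for all large }n.\]
Apply this to the windows with $L\in\N$, intersected with $[-2,2]$, and use monotonicity in $L$. We get $\bld^-(\pm2)\ge\frac2{3\pi}$, and $\bld(x)=\sigma(x)$ for each fixed $x\in(-2,2)$, almost surely. So \ref{ZE} and \ref{ZW} fail as well. In particular, this determines the threshold at a fixed bulk point, which was left open in \cite{AMR}.
\end{remark}

\section{The change of variables}\label{secchange}

Fix $z=y+i\eta$, and define
\[w=\sum_{j=1}^n\frac{\eta}{z-x_j},\qquad a=n\int\frac{\eta\,\sigma(x)}{z-x}\,dx,\qquad b=n\eta z-a.\]
The Stieltjes transform $G=a/(n\eta)$ of $\sigma$ satisfies $G^2-zG+1=0$. Hence $ab=n^2\eta^2$, and
\begin{equation}\label{eqQ}
Q:=w^2-n\eta zw+n^2\eta^2=(w-a)(w-b),\qquad(b-a)^2=n^2\eta^2(z^2-4).
\end{equation}
We have $-\im w=\sum_j\omega(x_j)^2$ and $-\im a=n\int\omega^2\sigma$. So $X=n\eta^2+|\im w|$, and its deterministic counterpart is
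\[X_0:=n\eta^2+|\im a|=\im b.\]
The points $w$ and $a$ lie in the lower half-plane, and $b$ lies in the upper one. Therefore
\begin{equation}\label{eqsign}
|w-a|\ge|X-X_0|,\qquad|w-b|\ge X_0+|\im w|\ge|X-X_0|,
\end{equation}
and
\begin{equation}\label{eqX0}
X_0\le|b-a|=n\eta\,|z^2-4|^{1/2}.
\end{equation}

For $T=T_{z,u}$, let
\[J_u=\frac{p_n^\beta(Tx_1,\dots,Tx_n)}{p_n^\beta(x_1,\dots,x_n)}\prod_{j=1}^nT'(x_j).\]
By the change of variables formula, $\P(T\cE)=\E[1_{\cE}J_u]$ for every event $\cE$. In particular $\E J_u=1$.

\begin{lemma}\label{lemJ}
For every $\beta>0$ and $|u|\le\frac12$,
\[\Big|\log J_u-\frac\beta2\re(uQ)\Big|\le(\beta+1)(1+2|u|^2X^2).\]
\end{lemma}

\begin{proof}
Put
\[\varphi_j=T(x_j)-x_j,\qquad d_{jk}=\re\frac{u\eta^2}{(z-x_j)(z-x_k)}.\]
Then $T(x_j)-T(x_k)=(1+d_{jk})(x_j-x_k)$ and $T'(x_j)=1+d_{jj}$, so
\[\log J_u=\frac\beta2\sum_{j\ne k}\log(1+d_{jk})+\sum_j\log(1+d_{jj})-\frac{\beta n}4\sum_j(2x_j\varphi_j+\varphi_j^2).\]
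Since $\sum_{j,k}d_{jk}=\re(uw^2)$ and $n\sum_jx_j\varphi_j=\re\big(u(n\eta zw-n^2\eta^2)\big)$, the part of this expression that is linear in $u$ equals
\[\frac\beta2\re(uQ)+\Big(1-\frac\beta2\Big)\sum_jd_{jj}.\]
Now $|d_{jk}|\le|u|\,\omega(x_j)\omega(x_k)\le\frac12$ and $|\varphi_j|\le|u|\,\eta\,\omega(x_j)$. Also $|\log(1+d)-d|\le d^2$ for $|d|\le\frac12$. So the quantity to be estimated is at most
\[(\beta+1)\Big(\sum_j|d_{jj}|+\sum_{j,k}d_{jk}^2+n\sum_j\varphi_j^2\Big)\le(\beta+1)(|u|X+|u|^2X^2).\]
Finally, $|u|X\le1+|u|^2X^2$.
\end{proof}

Adding the estimates for $u$ and $-u$ removes $Q$ and gives lower bounds for probabilities.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\cE$ be any event on which $X\le K$. By Lemma \ref{lemJ}, $J_uJ_{-u}\ge e^{-(\beta+1)(2+K^2)}$ on $\cE$. Since $\E[1_\cE J_{-u}]\le1$, the Cauchy-Schwarz inequality gives
\[\P(T\cE)\ge\E[1_\cE J_u]\,\E[1_\cE J_{-u}]\ge\big(\E[1_\cE\sqrt{J_uJ_{-u}}\,]\big)^2\ge\P(\cE)^2e^{-(\beta+1)(2+K^2)}.\]
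Moreover $|T(x)-x|\le\frac12\eta\le\frac12|z-x|$. Hence $\omega(Tx)\le2\omega(x)$, and $X\le4K$ on $T\cE$. Repeating the argument $m$ times proves the theorem.
\end{proof}

On the other hand, the identity $\E J_u=1$ prevents $Q$ from being large.

\begin{lemma}[Local law]\label{lemQ}
Let $\beta\ge\beta_0$. For every $z$ in the upper half-plane,
\begin{equation}\label{eqQbound}
\|Q\|\le C(1+X_0).
\end{equation}
If $|\re z|\le2$, then also
\begin{equation}\label{eqlocal}
\|w-a\|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=\frac{\beta}{24(\beta+1)}$ and $t=\frac{\varepsilon}{1+X_0}$. By \eqref{eqsign}, $(X-X_0)^2\le|Q|$. Thus $X^2\le2X_0^2+2|Q|$, and
\[2t^2X^2\le1+4\varepsilon t|Q|.\]
For each configuration, one of the four numbers $u=\pm t,\pm it$ satisfies $\re(uQ)\ge\frac23t|Q|$. For this $u$, Lemma \ref{lemJ} gives
\[\log J_u\ge\frac\beta3t|Q|-(\beta+1)(2+4\varepsilon t|Q|)=\frac\beta6t|Q|-2(\beta+1).\]
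Each of the four variables $J_u$ has mean $1$, so
\[\E e^{\beta t|Q|/6}\le4e^{2(\beta+1)}\le e^{2q}.\]
As $s^q\le q^qe^s$ for $s\ge0$, it follows that $\|Q\|\le6e^2q/(\beta t)$. This is \eqref{eqQbound}, because $q/(\beta\varepsilon)$ is bounded for $\beta\ge\beta_0$.

Now let $|\re z|\le2$. By \eqref{eqQ}, $(b-a)^2$ has negative real part, so $|b-a|\le\sqrt2\im(b-a)\le3X_0$. Since $X_0\le|w-b|$, we get $|w-a|\le4|w-b|$. If $|w-a|\ge1$, this implies $1+X_0\le5|w-b|$. In all cases, therefore,
\[|w-a|\le1+\frac{5|Q|}{1+X_0},\]
and \eqref{eqlocal} follows from \eqref{eqQbound}.
\end{proof}

\section{Discrepancy and localization}\label{secdis}

\begin{proof}[Proof of Theorem \ref{upper}]
At the points listed in \ref{uc}, $X_0$ is bounded by an absolute constant, by \eqref{eqX0}. Since $X\le X_0+|w-a|$, part \ref{uc} follows from \eqref{eqlocal}.

\smallskip
\textit{Step 1. (Localization).} Let $\eta=n^{-2/3}$ and $y=2+k\eta$, where $k\ge4$ is an integer. Since $\sigma(2-s)\le\sqrt s/\pi$, at $z=y+i\eta$ we have
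\[|\im a|\le\frac{n\eta^2}\pi\int_0^\infty\frac{\sqrt s}{(s+k\eta)^2}\,ds=\frac1{2\sqrt k}\le\frac14.\]
In particular $X_0\le2$. Suppose that $[y,y+\eta]$ contains a particle. Then $|\im w|\ge\frac12$, so both $|w-a|$ and $|w-b|$ are at least $\frac14$. Their sum is at least $|b-a|\ge2\sqrt k$, by \eqref{eqQ}. Hence $|Q|\ge\sqrt k/4$. By \eqref{eqQbound} and Chebyshev's inequality,
\[\P\big(\#[[y,y+\eta]]\ge1\big)\le(C/k)^{q/2}=(C/k)^{2+\beta/2}.\]
Summing over $k\ge M\ge4$ and using symmetry, we bound the probability in \ref{ub} by $(4C^2/M)(C/M)^{\beta/2}$. After enlarging $C$, this proves \ref{ub} for all $M\in\N$.

\smallskip
\textit{Step 2. (Pleijel's inequality).} Almost surely no particle sits at a given point. So in \ref{ua} we may take $I=(y_1,y_2]$ with $h=y_2-y_1>0$. Put
\[N=n\sigma(I),\qquad\eta=\frac h{1+N},\qquad z_l=y_l+i\eta\quad(l=1,2).\]
Let $\Gamma$ be the polygonal path with successive vertices $z_2$, $y_2+ih$, $y_1+ih$, $z_1$. For real $x$, write $\theta_l=\arg(z_l-x)\in(0,\pi)$. Then
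\[\im\int_\Gamma\frac{dz}{z-x}=\theta_1-\theta_2,\qquad\frac\eta{z_l-x}=\sin\theta_l\,e^{-i\theta_l},\]
and $x>y_l$ exactly when $\theta_l>\frac\pi2$. The identity $\theta-\sin\theta\cos\theta=\int_0^\theta2\sin^2s\,ds$ shows that
\[\big|\theta-\sin\theta\cos\theta-\pi1_{\{\theta>\pi/2\}}\big|\le\pi\sin^2\theta,\qquad0<\theta<\pi.\]
Applying this to $\theta_1$ and $\theta_2$ and subtracting, we obtain
\[\Big|\pi1_I(x)-\im\int_\Gamma\frac{dz}{z-x}+\re\Big(\frac\eta{z_1-x}-\frac\eta{z_2-x}\Big)\Big|\le\pi\sum_{l=1}^2\frac{\eta^2}{|z_l-x|^2}.\]
We integrate against $\nu=\sum_j\delta_{x_j}-n\sigma\,dx$. The integral of the $l$-th summand on the right against $|\nu|$ is $|\im w|+|\im a|\le|w-a|+2X_0$, evaluated at $z_l$. Thus
\[\pi|\nu(I)|\le\int_\Gamma|w-a|\,\frac{|dz|}{\im z}+\sum_{l=1}^2\Big((1+\pi)|w(z_l)-a(z_l)|+2\pi X_0(z_l)\Big).\]
Since $\int_\Gamma|dz|/\im z=1+2\log(1+N)$, Minkowski's inequality and \eqref{eqlocal} give
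\[\|\nu(I)\|\le C\log(2+N)+2X_0(z_1)+2X_0(z_2).\]

\smallskip
\textit{Step 3. (Conclusion).} It remains to bound $X_0(z_l)$. Let $\kappa=\max_{y_1\le x\le y_2}(2-|x|)$. Then $\eta\le h\le2\kappa\le4$, so $|z_l^2-4|\le(\kappa+\eta)(4+\eta)\le24\kappa$. Since $\sigma$ is concave on $[-2,2]$, we also have $\sigma(I)\ge\frac h2\sup_I\sigma\ge\frac19h\sqrt\kappa$. By \eqref{eqX0},
\[X_0(z_l)\le5n\eta\sqrt\kappa\le45\,\frac{N\eta}h\le45.\]
This proves \ref{ua}.
\end{proof}

\end{document}
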